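# Fully Dynamic Connectivity in Bounded Space: General Graphs, Worst-Case, and $n^{2+o(1)}/S$ Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We study $s$–$t$ connectivity in an $n$-node graph under edge insertions and deletions, when the algorithm may read the current graph but has only $S\le n$ words of writable memory. This model was introduced in [Aryanfard, Henzinger, Kuszmaul, Nogler and Vassilevska Williams 2026]. They proved that an update needs $\tilde\Omega(n^2/S)$ time with an adjacency matrix and $\tilde\Omega(n/S)$ time with adjacency lists. Their fully dynamic algorithm attains these bounds on forests (of bounded degree, in the case of lists), and general graphs were left open.

We settle the matrix case up to an $n^{o(1)}$ factor. Our algorithm is Monte Carlo, works on all graphs, and has **worst-case** update time $n^{2+o(1)}/S$ with $Sn^{o(1)}$ words. With adjacency lists it takes $n^{1+o(1)}/S$ time on bounded-degree graphs, which is again optimal up to $n^{o(1)}$. The degree cannot be ignored: on general graphs we raise the amortized lower bound for lists to $\tilde\Omega(n^2/S^2)$.

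Our main tool shrinks a graph by a factor of about $k$ without storing the result. One step in the smaller graph costs about $k$ steps in the original one, and one deletion in the original causes only $k^{o(1)}$ deletions in the smaller one.

## 1 Introduction

In the *bounded-space dynamic connectivity* problem [AHKNV26], a simple undirected graph on the node set $[n]$ starts with no edges, and two nodes $s,t$ are fixed. The algorithm must support two operations.

- **Insert**$(u,v)$: add the edge $uv$ and report whether $s$ and $t$ are connected.
- **Delete**$(u,v)$: remove the edge $uv$ and report whether $s$ and $t$ are connected.

The graph is kept outside the algorithm, behind a read-only oracle that shows it as it was before the current update. In the *matrix model* the oracle tells whether two nodes are adjacent. In the *list model* it returns the degree of a node or its $j$th neighbor, and the lists may be reordered between updates. An oracle call takes unit time.

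All writable memory counts as space, including random seeds and scratch space. A word has $\Theta(\log n)$ bits, and there is no initialization time. An update time is *worst-case* if it bounds every update, and *amortized* if it bounds the average over every prefix of the sequence. The notations $\tilde O$ and $\tilde\Omega$ suppress polylogarithmic factors.

The problem joins two long lines of work. For static graphs, connectivity can be decided in logarithmic space [AKLLR79, Rei08]. Broder et al. [BKRU94] traded space for time by remembering a set of *landmark* nodes. Their tradeoff was improved to $\tilde O(mn/S)$ time on $m$-edge graphs by Feige [Fei97], and to $\tilde O(m+n^2/S)$ by Kosowski [Kos13]. For dynamic graphs, Frederickson's $O(\sqrt m)$ bound [Fre85] was followed by polylogarithmic update time, first amortized [HK99, HLT01] and later worst-case [KKM13, MGY26]. All of these dynamic algorithms use $\Omega(n)$ words.

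Aryanfard et al. [AHKNV26] asked what is possible with $S\ll n$ words. For insertions only, they obtained amortized time $\tilde O(n^2/S)$ in the matrix model and $\tilde O(n/S)$ in the list model. For fully dynamic algorithms with at most $\eta n$ bits, where $\eta>0$ is a small constant, they proved amortized lower bounds of $\tilde\Omega(n^2/S)$ and $\tilde\Omega(n/S)$ respectively. These hold already on forests of maximum degree 3. They matched the lower bounds on forests (of bounded degree, in the list model), and noted that a fully dynamic algorithm as fast as their incremental ones would be optimal. Their forest algorithm walks along Euler tours, which relies on the absence of cycles. To our knowledge, for general graphs and $S\le n^{1-\epsilon}$, nothing better than recomputing the answer after each update was known.

**Our Contributions.** We show that such an algorithm exists in the matrix model, up to a subpolynomial factor, and that it does not exist in the list model. Throughout, $\gamma$ denotes a factor of the form
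$$\gamma=2^{O(\log^{2/3}n\,\log\log n)}=n^{o(1)} .$$

**Theorem 1.1.** *For every $1\le S\le n$ there is a randomized fully dynamic connectivity algorithm for general graphs in the matrix model that uses $\gamma S$ words and has worst-case update time $\gamma n^2/S$. Each answer is correct with high probability. Connectivity queries for arbitrary pairs of nodes take the same time.*

After rescaling $S$, this matches the lower bound of [AHKNV26] up to $n^{o(1)}$ for every workspace between $\gamma$ words and $\eta n$ bits. The theorem is new even for insertions only. There the worst-case bound $\tilde\Omega(n^2/S)$ of [AHKNV26] had been matched only for $S\ge\sqrt n$.

**Theorem 1.2.** *In the list model, if the maximum degree never exceeds a given bound $\Delta$, the guarantees of Theorem 1.1 hold with worst-case update time $\gamma n\Delta^2/S$.*

This is optimal up to $n^{o(1)}$ when $3\le\Delta\le n^{o(1)}$. Some dependence on the degree is necessary.

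**Theorem 1.3.** *There is a constant $c>0$ such that the following holds for $1\le B\le cn$. Suppose that a fully dynamic algorithm in the list model uses $B$ bits and, on every update sequence, gives only correct answers with probability at least $2/3$. Then its expected amortized number of oracle calls is $\Omega(n^2/B^2)$, even on graphs of maximum degree $O(n/B)$.*

The bound $\tilde\Omega(n^2/S^2)$ was previously known only for worst-case time, where [AHKNV26] proved it with cliques of the same size as ours. Since insertions alone take $\tilde O(n/S)$ amortized time, Theorem 1.3 shows that deletions make the list model polynomially harder. We do not determine the exact list-model tradeoff for large degrees, and our algorithms do not reach polylogarithmic space.

**Related techniques.** Landmarks come from [BKRU94], and recursion through implicitly given smaller graphs appears in [NSW92, BR97]. Our shortcuts form a hopset over a hierarchy of samples, in the spirit of [TZ06, HP19]. The added requirement is that both ends of a shortcut can discover it locally. Cutting random walks at terminals, and turning updated nodes into terminals, is the method of Durfee et al. [DGGP19], who store their walks. We recompute ours, as the forest algorithm of [AHKNV26] does with pieces of Euler tours. Merging components with fresh randomness in each round is as in [AGM12, KKM13]. The reduction to short update sequences on graphs of degree 3 follows Nanongkai and Saranurak [NS17], with node splitting going back to [Fre85].

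## 2 Overview

We first remove the dynamic oracle from the picture. It suffices to preprocess a *static* graph with $N$ nodes and maximum degree 3 in $N^{1+o(1)}$ time, and then to handle $O(S)$ operations in $N^{1+o(1)}/S$ time each. The recent updates fit in memory, so an old snapshot of the graph stays readable. An adjacency matrix is such a graph with $N=n^2$ nodes, one for each entry.

The plan is to keep a $1/k$ fraction of the nodes as landmarks, and to join landmarks by walks that preserve connectivity. There are three obstacles.

**Walks must be reversible.** When an edge is deleted, we must find the walks that use it, and we cannot store them. We therefore replace each edge by $\Lambda$ arcs in each direction. At every node we match the entering arcs to the leaving arcs by a random bijection. This splits the arcs into closed *trails*, which can be followed in both directions from any arc. We cut the trails at the landmarks. Each edge then lies on only $O(\Lambda)$ pieces, and the ends of a piece can be found by scanning about $k$ nodes.

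**Walks must reach the landmarks.** If every node is within $h$ edges of a landmark and degrees are small, we show that $\Lambda=\mathrm{poly}(h)$ suffices to preserve connectivity. In general $h$ can be as large as $k$, which is too expensive. So we first add *shortcuts* that bring $h$ down to $k^{o(1)}$. A shortcut joins two sampled nodes that each lie well inside a ball of prescribed size around the other. Both ends can then find it by breadth-first search, and so can every node on the path it replaces. Searches of size about $K^j$ are run only at a $K^{-j}$ fraction of the nodes, so a trail pays little for them on average.

**Searches need memory.** Breadth-first search uses about $k$ words, so we take $k=n^{o(1)}$. The graph of trail pieces is again accessible by local probes, so we can shrink it again. We repeat until it fits in memory. Each round loses a factor of only $k^{o(1)}$, in size, in probe cost and in the number of deletions. The total loss is therefore $n^{o(1)}$.

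### Organization

Section 3 fixes notation. Section 4 reduces Theorems 1.1 and 1.2 to a statement about static graphs. We construct the shortcuts in Section 5 and the trails in Section 6, and combine them in Section 7. Section 8 proves the lower bound and can be read independently.

## 3 Preliminaries

A *probe* to a static graph returns the neighbors of a given node. We write $d(x,y)$ for the distance in a graph $G$, and $B(x,r)$ for the set of nodes at finite distance at most $r$ from $x$.

Let $N$ be the number of nodes of the static graph that we start from. We may assume that it is larger than any fixed constant. An event holds *with high probability* (w.h.p.) if it fails with probability at most $N^{-c}$, where the constant $c$ can be made as large as we like. We set
$$\ell=\lceil(\log N)^{1/3}\rceil,\qquad K=2^\ell,\qquad k=K^\ell=2^{\ell^2},\qquad \lambda=\Theta(\log N),$$
with a large constant in $\lambda$. A quantity is *small* if it is at most $2^{O(\ell\log\ell)}$. Thus $\lambda$, $K$ and any fixed polynomial in small quantities are small. Also $k^{O(1)}\le\gamma$, and the $O(\ell)$th power of a small quantity is at most $\gamma$.

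Every random choice attached to a node is the value of a hash function at its name. Different kinds of choices use independent functions. Each function is a random polynomial over a field of characteristic 2, and is $k^{c'}$-wise independent for a large constant $c'$. It is drawn, stored and evaluated in $k^{O(1)}$ time and space.

Its values have $k^{O(1)}$ bits. One value thus gives a coin of any dyadic bias that we use. It also gives a permutation of a small number of objects that is uniform up to statistical error $N^{-\omega(1)}$, an error that we ignore. A procedure that adaptively reads at most $k^{c'}$ values of a function sees them as independent.

**Fact 3.1.** *Let $X$ be a sum of $\lambda$-wise independent indicators with mean $\mu$. Then w.h.p. $X\le 2\max\{\mu,\lambda\}$. If $\mu\ge\lambda$, then w.h.p. $X>0$.*

This follows from the bound $\Pr[|X-\mu|\ge a]\le 8((j\mu+j^2)/a^2)^{j/2}$ for $j$-wise independence and even $j\ge4$ [BR94]. Take $a=\max\{\mu,\lambda\}/2$ and $j\approx\lambda/100$.

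**Fact 3.2** ([KKM13]). *For $M\le N^{O(1)}$, there is a data structure that starts from an empty graph and supports $M$ edge insertions, deletions and connectivity queries. It needs $\tilde O(M)$ words and initialization time, and $\tilde O(1)$ worst-case time per operation. On any fixed sequence, all answers are correct w.h.p.*

Here logarithms and probabilities refer to $N$, which is arranged by taking the majority of $O(\log N)$ copies. Node names and parallel edges are handled by search trees and counters.

We analyze fixed update sequences. This also covers an adversary that sees the answers, over polynomially many updates. Indeed, correct answers are unique, so until the first error the adversary follows one fixed sequence.

## 4 Reduction to a Static Graph of Degree Three

Sections 5 to 7 prove the following theorem.

**Theorem 4.1.** *Let $G$ be a static graph on $[N]$ with maximum degree 3, given by unit-time probes, and let $1\le S\le N$. There is a data structure of $\gamma S$ words that preprocesses $G$ in $\gamma N$ time and then supports $8S$ operations in $\gamma N/S$ worst-case time each. An operation inserts an arbitrary edge, deletes an edge, or asks whether two nodes are connected. Probes always refer to the original $G$. On any fixed sequence, all answers are correct w.h.p.*

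*Proof of Theorems 1.1 and 1.2.* Given a snapshot $F$ of the dynamic graph, define $G$ as follows.

- In the matrix model, $G$ has the nodes $(u,i)\in[n]^2$. It has the edges $(u,i)(u,i+1)$, and the edge $(u,v)(v,u)$ for each $uv\in F$.
- In the list model, $G$ has the nodes $(u,i)\in[n]\times[\Delta]$ and the edges $(u,i)(u,i+1)$. It also has the edge $(u,i)(v,j)$ whenever $v$ is the $i$th smallest neighbor of $u$ in $F$ and $u$ is the $j$th smallest neighbor of $v$.

In both cases the node $u$ is represented by $(u,1)$. A later insertion of $uv$ adds the edge $(u,1)(v,1)$, and a deletion removes the edge that currently represents $uv$.

Keep the symmetric difference between $F$ and the current graph in a search tree. A probe to $G$ then takes $\tilde O(1)$ time in the matrix model. In the list model it takes $\tilde O(\Delta)$ time, by binary search over names with one scan of the list per step. We never interrupt a probe, so its result does not depend on the order of the lists.

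Divide the operations into phases of length $\tau=2\lceil S/2\rceil$. Each phase after the first is served by its own copy of Theorem 4.1, with fresh randomness. The copy's snapshot is taken at the start of the preceding phase. Its preprocessing is spread evenly over the first half of that phase. During the second half it replays two logged operations per operation, and so catches up.

A copy handles at most $2\tau\le 4S$ operations, each followed by at most one $s$–$t$ query. Only two copies exist at any time. Each operation therefore costs $\gamma N/S$ steps and probes. This gives the claimed times with $N=n^2$ and $N=n\Delta$ respectively.

In the first phase the whole graph fits in memory, and we use Fact 3.2. To avoid initialization time, we start with constant capacity. We build a structure of twice the capacity in the background, at a cost of $\tilde O(1)$ per operation. ∎

## 5 Local Shortcuts

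In this section and the next, $G=(V,E)$ is a simple graph with maximum degree 3 and $|V|\le N^2$. For $0\le j\le\ell$, let $r_j(x)$ be the largest integer $r$ with $|B(x,r)|\le\lambda K^j$. It is $\infty$ if the whole component of $x$ has at most $\lambda K^j$ nodes. Since $B(y,r-d(x,y))\subseteq B(x,r)$, we have
$$r_j(y)\ge r_j(x)-d(x,y). \tag{1}$$

For $0\le j<\ell$, sample a set $V_j$ by taking each node with probability $K^{-j}$. The *weight* of a node is $w(v)=\sum_{j:\,v\in V_j}K^j$. Then $1\le w(v)\le k$ and $\mathbb E\,w(v)=\ell$.

**Definition 5.1.** A *shortcut of level $j$* joins two distinct nodes $a,b\in V_j$ of the same component that satisfy
$$2d(a,b)\le\min\{r_{j+1}(a),r_{j+1}(b)\}.$$
The multigraph $G^+$ consists of $G$ and the shortcuts of all levels.

**Theorem 5.2.** *There are small numbers $\Delta^+$ and $h$ such that the following hold w.h.p.*

1. *$G^+$ has maximum degree at most $\Delta^+$. The edges at $v$ can be listed with $O(\lambda^2K^2w(v))$ probes to $G$, in $k^{O(1)}$ time.*
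2. *If $y\in B(x,r_\ell(x))$, then $G^+$ has an $x$–$y$ path with fewer than $h$ edges.*
3. *For each $e\in E$ we can compute, in $k^{O(1)}$ time and probes, a small set $M(e)$ of nodes that contains both ends of $e$ and has the following property. Take any $D\subseteq E$. Let $D^+$ consist of $D$ and, for each $e\in D$, all shortcuts with both ends in $M(e)$. Then $G^+-D^+$ and $G-D$ have the same components.*

By Fact 3.1, w.h.p. the following hold for all $x$ and all $j<\ell$, and we assume them from now on.

- **(A)** If $r_j(x)<\infty$, then $B(x,r_j(x)+1)$ contains a node of $V_j$.
- **(B)** $B(x,r_{j+1}(x))$ contains at most $2\lambda K$ nodes of $V_j$.

### 5.1 Listing and Deleting Shortcuts

*Proof of parts 1 and 3.* Breadth-first search finds $r_{j+1}(v)$, the corresponding ball, and all distances from $v$ inside it, with $O(\lambda K^{j+1})$ probes. For $v\in V_j$, this ball contains the other end of every level-$j$ shortcut at $v$. By (B) there are at most $2\lambda K$ candidates, and each is tested by one more search. Summing over $j$ gives part 1, with $\Delta^+=3+2\lambda K\ell$.

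For part 3, fix an end $z$ of $e$. Let $M(e)$ consist of the two ends of $e$ and the sets $V_j\cap B(z,r_{j+1}(z))$ for $j<\ell$. It is small by (B).

Suppose that $e$ lies on a shortest path between the ends $a,b$ of a level-$j$ shortcut. By (1),
$$r_{j+1}(z)\ge 2d(a,b)-d(a,z)\ge d(a,b),$$
so $a,b\in M(e)$. Hence the ends of every shortcut outside $D^+$ are connected in $G-D$. Since also $G-D\subseteq G^+-D^+$, the components agree. ∎

### 5.2 Few Hops Suffice

Let $\mathrm{hop}(x,y)$ be the distance in $G^+$. Let $h_j$ be the largest value of $\mathrm{hop}(x,y)$ over all $x$ and all $y\in B(x,r_j(x))$. A shortest $x$–$y$ path in $G$ stays inside this ball, so
$$d(x,y)<\lambda K^j. \tag{2}$$
In particular $h_0<\lambda$.

**Lemma 5.3.** *Let $j<\ell$. Let $x=z_0,z_1,\dots,z_d=y$ be a shortest path in $G$ with $11\le d\le r_{j+1}(x)$, and let $q=\lfloor d/11\rfloor$. Then $\mathrm{hop}(x,z_q)\le 3h_j+3$.*

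*Proof.* Let $i$ be the first index in $\{0,\dots,q-1\}$ with $r_j(z_i)\ge q$, or let $i=q$ if there is none. In both cases $\mathrm{hop}(z_i,z_q)\le h_j$. If $i=0$ we are done.

Otherwise $r_j(z_0)<q$ and $r_j(z_{i-1})<q$, so $r_j(z_i)\le q$ by (1). By (A) there are $a,b\in V_j$ with
$$d(z_0,a)\le r_j(z_0)+1\le q,\qquad d(z_i,b)\le r_j(z_i)+1\le q+1 .$$
By the definition of $h_j$, both $\mathrm{hop}(z_0,a)$ and $\mathrm{hop}(z_i,b)$ are at most $h_j+1$.

Now $d(a,b)\le 3q+1\le 4q$. Both $a$ and $b$ are within distance $2q+1\le 3q$ of $x$. By (1), their radii $r_{j+1}$ are at least $d-3q\ge 8q$. So either $a=b$ or they are joined by a shortcut. The route through $z_0,a,b,z_i,z_q$ has at most $3h_j+3$ edges. ∎

*Proof of part 2.* By (1) we have $d(z_q,y)=d-q\le r_{j+1}(z_q)$. So Lemma 5.3 can be applied again from $z_q$, until the remaining distance is below 11. Each application removes at least a $1/22$ fraction of the distance. By (2) there are $O(\log(\lambda k))=O(\ell^2)$ applications.

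Hence $h_{j+1}\le O(\ell^2)(h_j+1)$, and $h_\ell\le\lambda\cdot O(\ell^2)^\ell$ is small. Let $h$ be this upper bound plus one. ∎

## 6 Random Trails

Fix samples $V_j$ for which Theorem 5.2 holds. Make each node $v$ a *landmark* with probability $w(v)/k$, and let $L$ be the set of landmarks. Set
$$\theta=64(2h+1)^2\Delta^+,\qquad\Lambda=48\theta^2 .$$
Both numbers are small.

Replace each edge of $G^+$ by $\Lambda$ arcs in each direction. A *system* chooses, at every node, a bijection from the entering arcs to the leaving arcs. It partitions the arcs into closed trails. We draw $\lambda$ systems with independent hash functions. The arcs at a node are ordered by the name of the other end, the level, and the copy number.

For a set $Z$ of nodes, a *$Z$-segment* is a piece of a trail that starts with an arc leaving a node of $Z$ and ends as soon as an arc enters a node of $Z$.

**Theorem 6.1.** *Let $T^+\subseteq V$, and let $D^+$ be a set of edges of $G^+$ with both ends in $T^+$. Assume that both sets are independent of $L$ and of the systems. Put $Z=L\cup T^+$. Let $H$ be the multigraph on $Z$ with one edge for each $Z$-segment of each system, except the segments that consist of a single arc of an edge in $D^+$. Then w.h.p. two nodes of $Z$ are connected in $H$ if and only if they are connected in $G^+-D^+$.*

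An arc of an edge in $D^+$ has both ends in $Z$, so it forms a segment by itself. Every edge of $H$ therefore comes from a walk in $G^+-D^+$. This proves one direction. For the other, we show that any fixed cut is crossed by one system with constant probability.

### 6.1 Landmarks Are Close

Call a system *short* if the following holds for every arc and both directions. Follow the trail from that arc until a landmark is reached or the trail closes. Then the distinct nodes reached have total weight at most $2\lambda k$.

**Lemma 6.2.** *Every fixed system is short w.h.p. over $L$.*

*Proof.* Fix an arc and a direction. Take the shortest prefix of the trail whose distinct nodes have total weight at least $\lambda k$, if there is one. Its weight is below $\lambda k+k$, and it contains at least $\lambda$ landmarks in expectation. Apply Fact 3.1 and a union bound. ∎

By Fact 3.1 again, w.h.p. every ball $B(x,r_\ell(x)+1)$ with $r_\ell(x)<\infty$ contains a landmark, since it has more than $\lambda k$ nodes. We assume this below.

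**Lemma 6.3.** *Let $C$ be a component of $G^+-D^+$, and let $\emptyset\ne A\subsetneq Z\cap C$. Then $G^+-D^+$ has a simple path $v_0,\dots,v_q$ with $q\le 2h+1$, where $v_0\in A$, $v_q\in Z\setminus A$, and no inner node is in $Z$.*

*Proof.* Every $x\in C$ is within $h$ edges of $Z$ in $G^+$. Indeed, if $r_\ell(x)<\infty$, use the landmark above and Theorem 5.2(2). Otherwise Theorem 5.2(2) applies to all nodes of $C$, and hence to a node of $A$.

Stop such a path at its first node in $Z$, and call that node $z(x)$. The stopped path avoids $D^+$, because edges of $D^+$ have both ends in $Z$. Since $C$ is connected, it has an edge $xy$ with $z(x)\in A$ and $z(y)\notin A$. Join the two paths through this edge and remove cycles. ∎

### 6.2 Crossing One Cut

Fix a path as in Lemma 6.3. On each of its edges, designate one arc in each direction.

**Lemma 6.4.** *Suppose that the bijections of a system are uniform and fully independent. Then with probability at least $1/16$, some designated arc lies on a $Z$-segment with exactly one end in $A$.*

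*Proof.* This is clear if $q=1$. Otherwise let $I=\{v_1,\dots,v_{q-1}\}$, and fix the bijections at all nodes outside $I$ arbitrarily. Each arc leaving a node of $I$ now leads, through fixed bijections, to a first arc that enters $I\cup Z$. This map is injective.

Define the *forward chain* as follows. At $v\in I$ it picks a uniformly random leaving arc and moves to the node of $I\cup Z$ where that arc leads. It stops on reaching $Z$. The *backward chain* is defined in the same way with all arcs reversed.

**Claim.** *From any start, each chain stops within $2q^2\Delta^+$ steps in expectation.*

By symmetry it suffices to treat the forward chain. Let $\pi(u)$ be the degree of $u$ in $G^+$. For $u,v\in I$, let $c(u,v)$ be $1/\Lambda$ times the number of arcs leaving $u$ that lead to $v$. The transition probability from $u$ to $v$ is $c(u,v)/\pi(u)$.

The row sum of $c$ at $u$ is at most $\pi(u)$. By injectivity, so is the column sum at $u$. The edges of the path give $c(v_i,v_{i-1})\ge1$ for $2\le i<q$. They also show that the row sum at $v_1$ is at most $\pi(v_1)-1$.

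Let $g(u)$ be the expected number of steps from $u$, and put $g(v_0)=0$. These values are finite, because the chain can follow the path to $v_0$. We have $\pi(u)=\pi(u)g(u)-\sum_v c(u,v)g(v)$. Multiply by $g(u)$, sum over $I$, and use the row and column bounds:
$$\begin{aligned}
\sum_{u\in I}\pi(u)g(u)&=\sum_{u\in I}\pi(u)g(u)^2-\sum_{u,v\in I}c(u,v)g(u)g(v)\\
&\ge\tfrac12\sum_{u,v\in I}c(u,v)\big(g(u)-g(v)\big)^2+\tfrac12 g(v_1)^2\\
&\ge\tfrac12\sum_{i=1}^{q-1}\big(g(v_i)-g(v_{i-1})\big)^2\ \ge\ \frac{(\max g)^2}{2q}.
\end{aligned}$$
The last step is Cauchy–Schwarz. The left side is at most $q\Delta^+\max g$, which proves the claim.

**Choosing the arc.** Let $f(v)$ and $b(v)$ be the probabilities that the forward and backward chains from $v$ stop in $A$. Both are $1$ at $v_0$ and $0$ at $v_q$. Let $i<q$ be the last index at which both are at least $1/2$.

If $f(v_{i+1})<1/2$, let $e$ be the designated arc from $v_i$ to $v_{i+1}$. Otherwise $b(v_{i+1})<1/2$, and we let $e$ be the designated arc in the opposite direction. Run the forward chain from the head of $e$, and an independent backward chain from its tail. In either case, exactly one of them stops in $A$ with probability at least $1/4$.

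**Coupling with the trail.** Expose the segment through $e$, first forwards and then backwards. The exposed part is a trail in which each arc is matched to the next, and no other pair has been revealed at $I$.

At a node of $I$, the partner of the current end arc is uniform among the unmatched arcs of the appropriate direction. The chain instead draws among all arcs of that direction, of which there are at least $\Lambda$. Couple the two by rejection sampling. They then agree as long as the chain never draws an arc that is already exposed.

A new arc never leads to an exposed one through the fixed bijections, because they are injective. So after $j$ steps, at most $2j+1$ exposed arcs have an end in $I$. The probability of drawing an exposed arc within $\theta$ steps is therefore at most $\theta(2\theta+1)/\Lambda\le1/16$.

By the claim and Markov's inequality, each chain takes more than $\theta/2$ steps with probability at most $1/16$. Hence the segment through $e$ has exactly one end in $A$ with probability at least $1/4-3/16=1/16$. ∎

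### 6.3 Crossing All Cuts

*Proof of Theorem 6.1.* By Lemma 6.2 and Markov's inequality, w.h.p. $L$ is such that a fully random system is short with probability at least $0.99$. Fix such an $L$.

Given $C$ and $A$ as in Lemma 6.3, consider the following test. Trace the $Z$-segment through each designated arc, and give up on an arc after reading $4\lambda k$ bijections. Accept if some traced segment has exactly one end in $A$.

The test never gives up on a short system. By Lemma 6.4 it accepts a fully random system with probability at least $1/16-1/100>1/20$. It reads only $k^{O(1)}$ bijections, so the same bound holds for a hashed system. The segment that it finds is an edge of $H$, since its designated arc belongs to an edge outside $D^+$.

Now add the $\lambda$ systems to $H$ one at a time. Call a current component $A$ of $H$ *incomplete* if it is a proper subset of $Z\cap C$, where $C$ is the component of $G^+-D^+$ that contains it. The next system is independent of $A$, so it joins $A$ to another component with probability at least $1/20$.

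If $j$ incomplete components are joined to others, the number of incomplete components falls by at least $j/2$. Its expectation therefore shrinks by a factor of $39/40$ per system. After $\lambda$ systems it is at most $|V|(39/40)^\lambda$, so w.h.p. none remains. ∎

## 7 Dynamic Connectivity with $N^{1+o(1)}/S$ Update Time

### 7.1 Shrinking a Graph Once

We consider two operations on a static graph $G$. The operation $\mathsf{mark}(v)$ adds $v$ to a set $T$ of *marked* nodes. The operation $\mathsf{delete}(e)$ adds $e$ to a set $D$ and marks both of its ends. Repeated operations are ignored.

**Theorem 7.1.** *There is a small number $\beta$ with the following property. Let $G=(V,E)$ be simple, with maximum degree 3 and $|V|\le N^2$. Fix a sequence of at most $N^2$ operations on $G$. A seed of $k^{O(1)}$ random bits defines a simple graph $G'=(V',E')$ of maximum degree 3 such that w.h.p. the following hold.*

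1. ***Size.*** *$V'=L\times[P]$, where $L\subseteq V$, $P$ is small, and $|V'|\le\beta\max\{|V|/k,1\}$. Membership in $L$ is decided in $k^{O(1)}$ time without probes.*
2. ***Access.*** *A probe to $G'$ takes at most $\beta k$ probes to $G$, and $k^{O(1)}$ further time and space.*
3. ***Updates.*** *Each operation on $G$ is processed in $k^{O(1)}$ time and probes, and stores at most $\beta$ more words. It causes at most $\beta$ operations on $G'$, and at most $\beta$ edge changes in an explicit multigraph $X$ on $V\cup V'$ that is initially empty.*
4. ***Correctness.*** *At all times, every node of $V'$ incident to $X$ is marked in $G'$. Two marked nodes of $G$ are connected in $G-D$ if and only if they are connected in $(G'-D')\cup X$, where $D'$ is the set of deleted edges of $G'$.*

*Proof.* Build $G^+$, $L$ and the systems as in Sections 5 and 6. W.h.p. Theorem 5.2 holds and all systems are short.

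**The graph $G'$.** Let $P=2\lambda\Lambda\Delta^+$. Replace each landmark $v$ by a path of *ports* $(v,1),\dots,(v,P)$. Assign a different port to each arc entering or leaving $v$ in each system. For each $L$-segment between two different landmarks, add an edge between the ports of its first and last arcs. The result is simple and has maximum degree 3.

**Size.** Whether $v\in L$ depends only on the hash values at $v$. It has probability $\mathbb E\,w(v)/k=\ell/k$. Part 1 now follows from Fact 3.1.

**Access.** To probe a port, trace its segment. Cache the edges of $G^+$ at each node reached, so that they are listed only once. These nodes have total weight $O(\lambda k)$. By Theorem 5.2(1), we use $O(\lambda^3K^2k)$ probes. Each node is passed at most $\Lambda\Delta^+$ times, so the time and space are $k^{O(1)}$.

**Updates.** Let $T^+$ be the union of $T$ and the sets $M(e)$ for $e\in D$. Let $D^+$ be as in Theorem 5.2(3), and let $Z$ and $H$ be as in Theorem 6.1. We store $T^+$ and $D^+$ in search trees, and maintain three invariants.

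- $D'$ consists of the edges of $G'$ whose $L$-segment contains a node of $T^+$, possibly as an end.
- $X$ contains exactly those edges of $H$ that have an end in $T^+$, together with the links below. Each edge of $H$ is named by its system and its first arc.
- If a landmark $v$ belongs to $T^+$ or has ever been an end of such an edge, then $X$ contains a *link* from $v$ to $(v,1)$, and $(v,1)$ is marked in $G'$.

An operation adds a small number of nodes to $T^+$ and a small number of edges to $D^+$. When a node $z$ is added, take each of the at most $P$ arcs at $z$. Follow its trail in both directions until a landmark is reached or the trail closes. Since the systems are short, this costs $k^{O(1)}$ time and probes.

The trace reveals all $L$-segments containing $z$, all old $Z$-segments that $z$ splits, and all new $Z$-segments with an end at $z$. There are $O(P)$ of each, and we update $D'$ and $X$ accordingly. When an edge is added to $D^+$, we remove its $2\lambda\Lambda$ one-arc segments from $X$. This proves part 3.

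**Correctness.** An edge of $H$ with no end in $T^+$ is precisely an $L$-segment that contains no node of $T^+$. Unless it is a loop, it appears in $G'-D'$. All other edges of $H$ are in $X$. So contracting the port paths and links in $(G'-D')\cup X$ gives $H$, apart from loops and isolated nodes of $V\setminus Z$.

The sets $T^+$ and $D^+$ depend only on the operations and the samples $V_j$. Hence Theorem 6.1 applies after every operation. Together with Theorem 5.2(3) and $T\subseteq Z$, it gives part 4. ∎

### 7.2 Shrinking Repeatedly

*Proof of Theorem 4.1.* Let $p=\lceil\log_k(N/S)\rceil$. Then $p=O(\ell)$, so $\beta^p\le\gamma$. Put $G_0=G$. For $i<p$, obtain $G_{i+1}$ and $X_i$ from $G_i$ by Theorem 7.1 with an independent seed. Let $D_i$ be the set of deleted edges of $G_i$. We treat the node sets of different levels as disjoint.

By induction,
$$|V(G_i)|\le\beta^i\max\{N/k^i,1\},$$
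and $G_i$ receives $O(\beta^iS)$ operations. Both numbers are below $N^2$. The graph $G_i$ and its operations depend only on the input and on earlier seeds. So Theorem 7.1 applies at every level. A node name is a node of $G$ followed by at most $p$ port numbers, and has $O(\log N)$ bits.

Let $c_i$ be the time for a probe to $G_i$. Then $c_0=1$ and $c_{i+1}\le\beta k\,c_i+k^{O(1)}$. Since $k^p\le kN/S$, for all $i\le p$ we get
$$c_i\le(\beta k)^i\,k^{O(1)}\le\gamma N/S .$$
The recursion uses $p\cdot k^{O(1)}$ words.

**Preprocessing.** Enumerate $V(G_p)$ by a depth-first traversal of the names, testing membership at each level. This takes $\sum_i|V(G_i)|\,k^{O(1)}\le\gamma N$ time. There are at most $\gamma S$ nodes in $G_p$, and probing all of them takes $\gamma N$ time. Insert $G_p$ into the structure of Fact 3.2.

**Operations.** Let $J$ be the set of inserted edges that are currently present. The structure of Fact 3.2 maintains the explicit graph
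$$Y=J\cup X_0\cup\dots\cup X_{p-1}\cup(G_p-D_p).$$

- An insertion marks both ends in $G_0$ and adds the edge to $J$.
- A deletion removes the edge from $J$ if it is there, and otherwise calls $\mathsf{delete}$ on $G_0$.
- A query marks both nodes in $G_0$ and asks whether they are connected in $Y$.

Each operation generates at most $\gamma$ operations over all levels and at most $\gamma$ changes in $Y$. An operation on $G_i$ takes $k^{O(1)}c_i$ time. The total is $\gamma N/S$ time per operation, and the space is $\gamma S$.

**Correctness.** Let $Y_i=X_i\cup\dots\cup X_{p-1}\cup(G_p-D_p)$. We show by downward induction that two marked nodes of $G_i$ are connected in $G_i-D_i$ if and only if they are connected in $Y_i$. This is trivial for $i=p$.

For $i<p$, the graph $X_i$ meets $G_{i+1}-D_{i+1}$ and $Y_{i+1}$ only in marked nodes of $G_{i+1}$. By induction, these two graphs connect the same pairs of marked nodes. We may therefore replace $G_{i+1}-D_{i+1}$ by $Y_{i+1}$ in Theorem 7.1(4), which gives the claim for $i$.

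The edges of $J$ have marked ends, so the same replacement shows that $Y$ answers every query correctly. The changes in $Y$ do not depend on the coins of Fact 3.2, so that structure is also correct w.h.p.

Finally, if a low-probability event would make us exceed the time or space bound, we stop and answer arbitrarily from then on. The bounds thus hold on every execution. ∎

## 8 An $\Omega(n^2/B^2)$ Amortized Lower Bound for Adjacency Lists

In this section we prove Theorem 1.3. The graph hides more bits than the algorithm can remember, and each bit is expensive to read. Deletions allow us to ask for a random bit again and again.

**The instance.** Let $g=CB$ for a large integer constant $C$. Let $\Delta=\lfloor(n-2)/(2g)\rfloor$, which is at least 3 if $c$ is small enough, and let $Q=\binom\Delta2$.

There are $g$ disjoint gadgets, none containing $s$ or $t$. A gadget starts as two cliques, on $a_1,\dots,a_\Delta$ and on $b_1,\dots,b_\Delta$. Independently, each gadget is *linked* with probability $1/2$. In that case we choose a uniformly random pair $\{u,v\}$, and replace the edges $a_ua_v$ and $b_ub_v$ by $a_ub_v$ and $a_vb_u$.

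The list of $a_u$ has one fixed slot for each $v\ne u$, holding $a_v$ or $b_v$. The list of $b_u$ is arranged in the same way. Degrees therefore reveal nothing. Reading a slot is a *test* of whether one gadget is linked at one particular pair.

**Lemma 8.1.** *Let $\epsilon=10^{-4}$. A procedure that makes at most $\epsilon gQ$ tests, and then guesses for each gadget whether it is linked, is right on at least $0.6g$ gadgets with probability $e^{-\Omega(g)}$.*

*Proof.* Reveal a gadget completely as soon as a test on it is positive, or once it has received more than $Q/50$ tests. The second rule applies to at most $50\epsilon g$ gadgets.

Consider an unrevealed gadget on which $j\le Q/50$ distinct pairs have been tested. It is linked with conditional probability $(1-j/Q)/(2-j/Q)$, which lies in $[0.49,0.5]$. Its next test is positive with probability at most $1/Q$.

The number of positive tests on unrevealed gadgets is thus dominated by a binomial variable of mean at most $\epsilon g$. It exceeds $50\epsilon g$ with probability $e^{-\Omega(g)}$. Outside this event, at most $0.01g$ gadgets are revealed.

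Given the transcript, the unrevealed gadgets are independent, and each guess about them is right with probability at most $0.51$. By Hoeffding's inequality, at least $0.59g$ of these guesses are right with probability $e^{-\Omega(g)}$. ∎

*Proof of Theorem 1.3.* Build the instance with $2gQ$ insertions, and then perform $gQ$ rounds. A round picks a uniformly random gadget, inserts the edges $sa_1$ and $b_1t$, and deletes them again. These edges go at the ends of the lists. The answer after the second insertion tells whether the gadget is linked. The sequence has $6gQ$ updates, and the maximum degree is $O(n/B)$.

Suppose that the algorithm makes $T$ oracle calls per update, in the expected amortized sense. Then some fixed round makes at most $6T$ calls in expectation. Cut this round off after $600T$ calls. It still answers correctly with probability at least $2/3-1/100>0.65$.

Let $\sigma$ be the memory state before this round. The gadget chosen in the round is independent of $\sigma$ and of the instance. Run the truncated round from $\sigma$ once for each gadget. The expected fraction of correct answers exceeds $0.65$. So with probability at least $1/8$, at least $0.6g$ answers are correct.

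Now replace $\sigma$ by a uniformly random string of $B$ bits. We obtain a procedure with no prior information. It makes at most $600Tg$ tests, and is right on at least $0.6g$ gadgets with probability at least $2^{-B}/8$.

If $600T\le\epsilon Q$, this contradicts Lemma 8.1 once $C$ is large enough. Hence $T=\Omega(Q)=\Omega(n^2/B^2)$. ∎
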